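\documentclass{amsart}
\usepackage{amssymb,dsfont}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\1{\mathds{1}}
\newcommand\gS{\mathfrak{S}}
\newcommand\cK{\mathcal{K}}
\newcommand\Eph{E_{\rm ph}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lieb-Thirring inequality at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Lewin, Lieb and Seiringer showed that, in dimension $d\geq2$, the kinetic energy needed to change the density of a free Fermi gas is at least a constant times its semi-classical value. We derive their theorem from one elementary operator inequality and the convexity of the integrated density of states. The proof gives the constant $(d+2)/(12d)$. We also give a short derivation of the dual bound for external potentials.
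\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compressing a gas of fermions costs kinetic energy, because the states of low momentum are already occupied. The semi-classical approximation computes this cost as if the gas were homogeneous near each point. Lieb-Thirring inequalities say that the true cost is never less than a fixed fraction of this prediction.

Consider fermions with $q$ spin states, described by a one-body density matrix $0\leq\gamma\leq1$ on $L^2(\R^d,\C^q)$ with density $\rho_\gamma$. Filling all states of $-\Delta$ up to the energy $\lambda\in\R$ produces the constant density
\begin{equation}\label{eq:N}
N(\lambda):=c_d\,\lambda_+^{d/2},\qquad c_d:=\frac{q\,|S^{d-1}|}{d\,(2\pi)^d},
\end{equation}
where $x_\pm=\max\{\pm x,0\}$. With $K_{\rm sc}(d):=\frac{d}{d+2}\,c_d^{-2/d}$, the inequality of Lieb and Thirring~\cite{LieThi-75,LieThi-76} reads
\begin{equation}\label{eq:LT}
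\tr(-\Delta)\gamma\geq r\,K_{\rm sc}(d)\int_{\R^d}\rho_\gamma^{1+2/d}\,dx
\end{equation}
for some $r>0$ depending only on $d$. It now has several direct proofs, among them those of Rumin~\cite{Rumin-11}, of Frank, Hundertmark, Jex and Nam~\cite{FHJN-21}, and of Seiringer and Solovej~\cite{SeiSol-23}. For the sharp constant in $d=1$, see Read and Schulz~\cite{ReaSch-26}.

Suppose now that the reference state is the Fermi sea $\Pi^-=\1(-\Delta\leq\mu)$, of density $\rho_0=N(\mu)$. Frank, Lewin, Lieb and Seiringer~\cite{FLLS-11,FLLS-13} proved that for $d\geq2$
\begin{multline}\label{eq:intro}
\tr(-\Delta-\mu)(\gamma-\Pi^-)\\
\geq r_d\,K_{\rm sc}(d)\int_{\R^d}\Big(\rho_\gamma^{1+2/d}-\rho_0^{1+2/d}-\frac{d+2}{d}\rho_0^{2/d}(\rho_\gamma-\rho_0)\Big)dx
\end{multline}
for some $r_d>0$, and that no such bound holds for $d=1$ and $\mu>0$. Our \emph{main result} is a short proof of~\eqref{eq:intro}, under the same hypotheses, with
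$$r_d=\frac{d+2}{12\,d}.$$
This exceeds $1/12$ in every dimension. The values $r_2=1/6$ and $r_3=5/36\simeq0.1389$ improve on the values $0.04493$ and $0.1279$ reported in~\cite{FLLS-11}.

The proof in~\cite{FLLS-13} splits $\gamma-\Pi^-$ into four blocks, according to the two sides of the Fermi surface. Rumin's method bounds the diagonal blocks in terms of an auxiliary function, whose asymptotics are then compared with the integrand in~\eqref{eq:intro}. The off-diagonal blocks are treated by a separate estimate. It rests on a bound, uniform in $k$, for the singular integral
\begin{equation}\label{eq:Phi}
\int_{|p|<1<|p+k|}\frac{dp}{(1-|p|^2)^{1/2}\,(|p+k|^2-1)^{1/2}},
\end{equation}
which is obtained by reduction to an elliptic integral with a logarithmic singularity. Both steps are carried out for smooth finite rank operators, and a density theorem in a suitable Banach space gives the general case. The version for a Dirichlet box by Moser and Seiringer~\cite{MosSei-19} follows the same route, and we know of no other.

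We keep the block decomposition of~\cite{FLLS-13} and Rumin's idea of writing the energy as an integral over spectral levels. The difference is that at each level we complete a square (Lemma~\ref{lem:square}). This single inequality controls all four blocks. For the diagonal blocks it produces the semi-classical integrand itself. Its remainder is the square of the off-diagonal block, weighted by the true energy $|p+k|^2-|p|^2$ of a particle-hole pair. As a result~\eqref{eq:Phi} never appears. Its place is taken by the Lindhard function~\cite{Lindhard-54}, which is bounded by an average of the density of states $N'$ below the Fermi level (Lemma~\ref{lem:Lindhard}). The hypothesis $d\geq2$ then enters only as the \emph{convexity of $N$}. The argument applies directly to every state of finite energy, so no density theorem is needed. It uses neither~\eqref{eq:LT} nor any result of~\cite{FLLS-13}.

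Two further ideas are borrowed. Schwarz's inequality with the pair energy as a weight is familiar from work on the correlation energy of Fermi gases; see Hainzl, Porta and Rexze~\cite{HPR-20}. The proof of Lemma~\ref{lem:Lindhard} is an instance of Feynman's parameter trick~\cite{Feynman-49}. The bound in that lemma is itself known. It is deduced from explicit formulas in~\cite[Sec.~2.3]{FLLS-13}, where it serves in perturbation theory but not in the proof of~\eqref{eq:intro}.

Section~\ref{sec:results} contains the precise statements, and Section~\ref{sec:proof-rho} the whole proof of~\eqref{eq:intro}. In Section~\ref{sec:proof-V} we deduce the dual inequality for an external potential.

\section{Statement of the main results}\label{sec:results}

Let $\mu\geq0$ and put
$$H:=-\Delta-\mu,\qquad \Pi^-:=\1(H\leq0),\qquad\Pi^+:=1-\Pi^-,\qquad\rho_0:=N(\mu).$$
The blocks of a bounded operator $Q$ are $Q^{\tau\tau'}:=\Pi^\tau Q\Pi^{\tau'}$, where $\tau,\tau'\in\{+,-\}$. We write $\gS_2$ for the Hilbert-Schmidt class.

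\subsection{The energy cost of a change of density}
The operator $\gamma=\Pi^-+Q$ satisfies $0\leq\gamma\leq1$ exactly when $-\Pi^-\leq Q\leq\Pi^+$. In that case $Q^{++}\geq0$ and $Q^{--}\leq0$, and the left side of~\eqref{eq:intro} is understood as in~\cite{FLLS-13}, where it is denoted by $\tr_0(-\Delta-\mu)Q$.

\begin{definition}[Relative kinetic energy]
For a self-adjoint operator $Q$ with $-\Pi^-\leq Q\leq\Pi^+$, let
$$E(Q):=\tr|H|^{1/2}\big(Q^{++}-Q^{--}\big)|H|^{1/2}\in[0,\infty].$$
The set of all such $Q$ with $E(Q)<\infty$ is denoted by $\cK$.
\end{definition}

The semi-classical cost of changing the density by $s\geq-\rho_0$ is the non-negative convex function
$$\Theta(s):=K_{\rm sc}(d)\Big((\rho_0+s)^{1+2/d}-\rho_0^{1+2/d}-\frac{d+2}{d}\,\rho_0^{2/d}\,s\Big).$$

\begin{theorem}[Density version]\label{thm:rho}
Let $d\geq2$ and $\mu\geq0$. Every $Q\in\cK$ is locally trace-class, its density $\rho_Q$ belongs to $L^2(\R^d)+L^{1+2/d}(\R^d)$, and
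\begin{equation}\label{eq:main}
\boxed{E(Q)\geq r_d\int_{\R^d}\Theta\big(\rho_Q(x)\big)\,dx,\qquad r_d=\frac{d+2}{12\,d}.}
\end{equation}
\end{theorem}

This is~\cite[Thm.~2.1]{FLLS-13}, with the explicit constant $K(d)=r_dK_{\rm sc}(d)$.

\subsection{The energy shift caused by an external potential}
For a real function $V\in L^2(\R^d)\cap L^{1+d/2}(\R^d)$ and $Q\in\cK$, Theorem~\ref{thm:rho} allows us to define
$$E_V(Q):=E(Q)+\int_{\R^d}V\rho_Q\,dx.$$
The natural candidate for a minimizer is $Q_V:=\1(H+V\leq0)-\Pi^-$. The semi-classical energy gain is the Legendre transform
$$\Lambda(v):=\sup_{s\geq-\rho_0}\big(-vs-\Theta(s)\big)=\frac{2c_d}{d+2}\Big((v-\mu)_-^{1+d/2}-\mu^{1+d/2}+\frac{d+2}{2}\mu^{d/2}v\Big).$$

\begin{theorem}[Potential version]\label{thm:V}
Let $d\geq2$, $\mu\geq0$, and let $V$ be as above. Then $Q_V$ belongs to $\cK$, both $|H|^{1/2}Q_V$ and $|H+V|^{1/2}Q_V$ are Hilbert-Schmidt, and
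\begin{equation}\label{eq:V}
\min_{Q\in\cK}E_V(Q)=E_V(Q_V)=-\big\||H+V|^{1/2}Q_V\big\|_{\gS_2}^2\geq-r_d^{-d/2}\int_{\R^d}\Lambda(V)\,dx.
\end{equation}
Here $r_d$ may be replaced by any constant in $(0,1]$ for which~\eqref{eq:main} holds.
\end{theorem}

This is~\cite[Thm.~2.3]{FLLS-13}. The derivation given there opens a spectral gap, expands resolvents, and invokes the absence of embedded eigenvalues. We replace these tools by a compression to finite dimensions.

\section{Kinetic energy inequality: Proof of Theorem~\ref{thm:rho}}\label{sec:proof-rho}

\subsection{Preliminaries}
A bounded operator $A$ is locally trace-class if $\chi A\chi$ is trace-class for all bounded $\chi$ of compact support. Its density $\rho_A\in L^1_{\rm loc}(\R^d)$ is then determined by $\int V\rho_A=\tr(V\chi A\chi)$, where $V$ is bounded with compact support and $\chi=1$ on that support. The map $A\mapsto\rho_A$ is linear and preserves order, and $\int\rho_A=\tr A$ when $A$ is trace-class. The spectral projection $W$ of $-\Delta$ for a bounded interval $(\lambda,\lambda']$ has the constant density $\rho_W=N(\lambda')-N(\lambda)$, and $\|\chi W\|_{\gS_2}^2=\rho_W\int|\chi|^2$.

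The exclusion principle will be used in the following form.

\begin{lemma}[Completing a square]\label{lem:square}
Let $0\leq g\leq1$, and let $W,P,R$ be orthogonal projections with $W+P+R=1$. Then $T:=PgP+PgWgP\geq0$ satisfies
$$(W+P)\,g\,(W+P)\leq2W+T\qquad\text{and}\qquad T+PgRgP\leq2PgP.$$
\end{lemma}

\begin{proof}
Expanding $(W-WgP)^*(W-WgP)\geq0$ gives $WgP+PgW\leq W+PgWgP$. Together with $WgW\leq W$, this is the first claim. The second follows from $Pg(W+R)gP\leq Pg^2P\leq PgP$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rho}}
Fix $Q\in\cK$, and write $\gamma=\Pi^-+Q$ and $X=Q^{+-}=\Pi^+\gamma\Pi^-$.

\subsubsection*{Step 1. Estimate at each energy level}
To every level $\lambda>0$, $\lambda\neq\mu$, we attach a sign and four operators:
$$\begin{array}{c|ccccc}
 &\pm& g & P & W & R\\ \hline
\lambda>\mu &+& \gamma & \1(-\Delta>\lambda) & \Pi^+-P & \Pi^-\\
\lambda<\mu &-& 1-\gamma & \1(-\Delta\leq\lambda) & \Pi^--P & \Pi^+
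\end{array}$$
Thus $\tr PgP$ counts the particles above $\lambda$, or the holes below $\lambda$, and $\rho_W=|N(\lambda)-\rho_0|$. Both sides of~\eqref{eq:main} are integrals over the levels:
\begin{equation}\label{eq:layer}
E(Q)=\int_0^\infty\tr(PgP)\,d\lambda,\qquad\Theta(s)=\int_0^\infty(\pm s-\rho_W)_+\,d\lambda.
\end{equation}
The first formula holds because $|H|=\int_0^\infty P\,d\lambda$ and $PgP=P(Q^{++}-Q^{--})P$. In the second, both sides vanish at $s=0$ and have derivative $N^{-1}(\rho_0+s)-\mu$. Since $\tr PgP$ decreases as $\lambda$ moves away from $\mu$, it is finite at every level.

Lemma~\ref{lem:square} now says that
\begin{equation}\label{eq:level}
0\leq\pm Q^{\pm\pm}\leq2W+T,\qquad\tr T+\|PgR\|_{\gS_2}^2\leq2\tr PgP.
\end{equation}
In particular $Q^{++}$ and $Q^{--}$ are locally trace-class. So is $X$, because $\chi X\chi$ is the product of the Hilbert-Schmidt operators $\chi\Pi^+\gamma^{1/2}$ and $\gamma^{1/2}\Pi^-\chi$. Hence $Q$ is locally trace-class, and
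$$\rho_Q=2a+b\qquad\text{with}\qquad a:=\tfrac12\big(\rho_{Q^{++}}+\rho_{Q^{--}}\big),\quad b:=2\,{\rm Re}\,\rho_X.$$
Note that $\rho_Q\geq-\rho_0$ and $a\geq-\rho_0/2$.

For $\lambda>\mu$ the operator $PX=PgR$ is Hilbert-Schmidt by~\eqref{eq:level}. Letting $\lambda\downarrow\mu$ defines a $q\times q$ matrix kernel $X(p,p')$ in momentum space, supported in $|p'|^2\leq\mu<|p|^2$. For $\lambda<\mu$ we have $RgP=-XP$. So on both sides of $\mu$,
$$\|PgR\|_{\gS_2}^2=\iint_{|p'|^2<\lambda<|p|^2}|X(p,p')|^2\,dp\,dp',$$
where $|\cdot|$ is the Hilbert-Schmidt norm of a matrix. The integral of this over $\lambda$ is the particle-hole energy
$$\Eph:=\iint\big(|p|^2-|p'|^2\big)\,|X(p,p')|^2\,dp\,dp'.$$

Since $\rho_{Q^{--}}\leq2a\leq\rho_{Q^{++}}$, the first part of~\eqref{eq:level} gives $(\pm a-\rho_W)_+\leq\rho_T/2$ almost everywhere. By the second part,
$$\int_{\R^d}(\pm a-\rho_W)_+\,dx+\frac12\|PgR\|_{\gS_2}^2\leq\tr PgP.$$
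We integrate over $\lambda$ and use~\eqref{eq:layer} to arrive at
\begin{equation}\label{eq:key}
\boxed{\int_{\R^d}\Theta(a)\,dx+\frac12\Eph\leq E(Q).}
\end{equation}
If $\mu=0$, then $\rho_Q=2a$ and $\Theta(2a)\leq4\Theta(a)$, so the theorem follows. From now on $\mu>0$, and $\nu:=N'(\mu)$ is the density of states at the Fermi level.

\subsubsection*{Step 2. Estimate on the particle-hole density}
Let $V$ be real, bounded and compactly supported, and let $\chi$ be the characteristic function of its support. For $\lambda>\mu$ we split $X=WX+PX$. Because $X=X\Pi^-$ and $\|X\|\leq1$,
$$\Big|\int V\rho_{WX}\Big|\leq\|VW\|_{\gS_2}\|\Pi^-\chi\|_{\gS_2}\to0\qquad\text{as }\lambda\downarrow\mu.$$
The other term is the trace of a product of two Hilbert-Schmidt operators,
$$\int V\rho_{PX}=\tr(\Pi^-V\cdot PX)=(2\pi)^{-d/2}\iint_{|p|^2>\lambda}\widehat V(p'-p)\,\tr_{\C^q}X(p,p')\,dp\,dp',$$
where $\widehat V$ is the unitary Fourier transform. Schwarz's inequality with the weight $|p|^2-|p'|^2$, together with $|\tr_{\C^q}X(p,p')|^2\leq q|X(p,p')|^2$, therefore yields
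\begin{equation}\label{eq:dual}
\Big|\int_{\R^d}Vb\,dx\Big|^2\leq4\Eph\int_{\R^d}\Psi(k)\,|\widehat V(k)|^2\,dk,
\end{equation}
with the Lindhard function
$$\Psi(k):=\frac{q}{(2\pi)^d}\int_{|p|^2<\mu<|p+k|^2}\frac{dp}{|p+k|^2-|p|^2}.$$

\begin{lemma}[Bound on the Lindhard function]\label{lem:Lindhard}
If $d\geq2$, then $\Psi\leq\nu/2$.
\end{lemma}

\begin{proof}
Interpolate linearly between the two energies:
$$e_t(p):=(1-t)|p|^2+t|p+k|^2=|p+tk|^2+t(1-t)|k|^2.$$
If $\mu$ lies strictly between $e_0(p)$ and $e_1(p)$, in either order, then
$$\frac1{|e_1(p)-e_0(p)|}=\lim_{\eps\downarrow0}\frac1\eps\int_0^1\1\big(\mu-\eps<e_t(p)\leq\mu\big)\,dt.$$
We integrate over these $p$. The two orders contribute equally, since $p\mapsto-p-k$ exchanges $e_0$ and $e_1$. With $\mu_t:=\mu-t(1-t)|k|^2\leq\mu$, Fatou's lemma and Fubini's theorem give
$$2\Psi(k)\leq\liminf_{\eps\downarrow0}\int_0^1\frac{N(\mu_t)-N(\mu_t-\eps)}{\eps}\,dt\leq N'(\mu),$$
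because $N$ is convex on $\R$.
\end{proof}

Choose $V=b\,\1(|b|\leq n,\,|x|\leq n)$ in~\eqref{eq:dual} and let $n\to\infty$. By the lemma and Plancherel's theorem,
\begin{equation}\label{eq:b}
\int_{\R^d}b^2\,dx\leq2\nu\,\Eph.
\end{equation}

\subsubsection*{Conclusion}
Taylor's formula gives
$$\Theta(s)=\frac{s^2}{2\nu}\,w(s),\qquad w(s):=2\int_0^1(1-t)\Big(1+\frac{ts}{\rho_0}\Big)^{2/d-1}dt.$$
The function $w$ is non-increasing, with $w(0)=1$ and $w(-\rho_0)=2d/(d+2)$. Put $\widetilde\Theta(s):=s^2w(s_+)/(2\nu)$ for $s\in\R$. This function is convex, since it consists of two convex pieces that meet with zero slope. The monotonicity of $w$ shows that $\widetilde\Theta(3s)\leq9\widetilde\Theta(s)$ and $\widetilde\Theta(s)\leq s^2/(2\nu)$ on $\R$, and that $\frac{d+2}{2d}\Theta\leq\widetilde\Theta\leq\Theta$ on $[-\rho_0,\infty)$. Therefore
$$\frac{d+2}{2d}\,\Theta(2a+b)\leq9\,\widetilde\Theta\Big(\frac23a+\frac13b\Big)\leq6\Big(\Theta(a)+\frac{b^2}{4\nu}\Big).$$
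By~\eqref{eq:b} and~\eqref{eq:key}, the integral of the right side is at most $6E(Q)$. This is~\eqref{eq:main}. Finally, $\Theta(s)\geq c\min\{s^2,|s|^{1+2/d}\}$ for some $c>0$, so the norm of $\rho_Q$ in $L^2(\R^d)+L^{1+2/d}(\R^d)$ is bounded in terms of $E(Q)$.\qed

\begin{remark}
The bounds~\eqref{eq:key} and~\eqref{eq:dual} hold for $d=1$ as well, but then $N$ is not convex and $\Psi$ diverges logarithmically at $|k|=2\sqrt\mu$. By~\cite[Thm.~2.5]{FLLS-13}, the second-order energy shift in a weak potential is $-\int\Psi|\widehat V|^2$. The boundedness of $\Psi$, which is all that Step~2 requires, is thus also necessary for an inequality of the form~\eqref{eq:intro}.
\end{remark}

\section{Potential inequality: Proof of Theorem~\ref{thm:V}}\label{sec:proof-V}

Let $r\in(0,1]$ be a constant for which~\eqref{eq:main} holds. We have $\Lambda(v)=v^2\int_0^1(1-t)N'(\mu-tv)\,dt$, and $N'$ is non-decreasing and homogeneous of degree $d/2-1$. Hence $\Lambda(V)$ is integrable and $\Lambda(v/r)\leq r^{-1-d/2}\Lambda(v)$. It follows that
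\begin{equation}\label{eq:legendre}
E_V(Q)\geq-r\int_{\R^d}\Lambda(V/r)\,dx\geq-r^{-d/2}\int_{\R^d}\Lambda(V)\,dx\qquad\text{for all }Q\in\cK.
\end{equation}
Since $E=2E_V-E_{2V}$, the same bound for $2V$ shows that
\begin{equation}\label{eq:coercive}
E(Q)\leq2E_V(Q)+C_V
\end{equation}
for a constant $C_V$ independent of $Q$.

It remains to identify the minimum. The potential is infinitesimally bounded with respect to $-\Delta$. By the Kato-Rellich theorem, $A:=H+V$ is self-adjoint and bounded from below, and every core for $H$ is a core for $A$. For a self-adjoint operator $B$, let
$$\eta(B):=\|B_-^{1/2}\Pi^+\|_{\gS_2}^2+\|B_+^{1/2}\Pi^-\|_{\gS_2}^2\in[0,\infty].$$
The two terms of $|A|^{1/2}Q_V=A_-^{1/2}\Pi^+-A_+^{1/2}\Pi^-$ have orthogonal ranges, so $\||A|^{1/2}Q_V\|_{\gS_2}^2=\eta(A)$. Moreover $Q_V^2=Q_V^{++}-Q_V^{--}$, so $\||H|^{1/2}Q_V\|_{\gS_2}^2=E(Q_V)$. It thus suffices to prove that $E_V\geq-\eta(A)$ on $\cK$, and that $Q_V\in\cK$ with $E_V(Q_V)\leq-\eta(A)$.

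\subsubsection*{Step 1. Passing to limits}
Suppose that $Q_n\in\cK$, $\sup_nE(Q_n)<\infty$, and $Q_n\to Q$ strongly. We claim that $Q\in\cK$ and
\begin{equation}\label{eq:limits}
E(Q)\leq\liminf_{n\to\infty}E(Q_n),\qquad\int V\rho_{Q_n}\to\int V\rho_Q.
\end{equation}
The first statement follows from~\eqref{eq:layer} and Fatou's lemma. For the second, the densities are bounded in $L^2+L^{1+2/d}$ by Theorem~\ref{thm:rho}. By density and linearity we may therefore take $V=\chi^2$, with $\chi$ real, bounded and compactly supported. With $\gamma_n=\Pi^-+Q_n$, we have $\int V(\rho_0+\rho_{Q_n})=\|\chi\gamma_n^{1/2}\|_{\gS_2}^2$. For $P=\1(-\Delta>\lambda)$ and $\lambda>\mu$, formula~\eqref{eq:layer} gives
$$\|\chi P\gamma_n^{1/2}\|_{\gS_2}^2\leq\|V\|_\infty\frac{E(Q_n)}{\lambda-\mu},$$
and likewise for the limit $\gamma=\Pi^-+Q$. This is uniformly small for large $\lambda$. For fixed $\lambda$, the quantity $\|\chi(1-P)\gamma_n^{1/2}\|_{\gS_2}^2$ converges to the same expression with $\gamma$, since $(1-P)V(1-P)$ is trace-class. This proves~\eqref{eq:limits}.

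\subsubsection*{Step 2. The lower bound}
Round $H$ to $\widetilde H:={\rm sgn}(H)\,2^{\lfloor\log_2|H|\rfloor}$, so that $H=M\widetilde H$ with $1\leq M\leq2$ a function of $H$. The operator $\widetilde H$ has an orthonormal basis of eigenvectors. Their span is a core for $\widetilde H$, hence for $H$ and for $A$. The projection $F_n$ onto the first $n$ of them commutes with $\widetilde H$ and with $\Pi^\pm$.

Given $Q\in\cK$, set $Q_n:=F_nQF_n$. Then $-F_n\Pi^-\leq Q_n\leq F_n\Pi^+$, so $Q_n\in\cK$ and
$$E_V(Q_n)=\tr AQ_n\geq-\tr A_+F_n\Pi^--\tr A_-F_n\Pi^+\geq-\eta(A).$$
The operators $|H|^{1/2}F_n|H|^{-1/2}=M^{1/2}F_nM^{-1/2}$ are uniformly bounded and tend strongly to $1$. Hence $E(Q_n)\to E(Q)$, and~\eqref{eq:limits} gives $E_V(Q)\geq-\eta(A)$.

\subsubsection*{Step 3. The upper bound}
We first remove a possible kernel of $A$. Given $\eps>0$, choose $G\geq0$ with $\tr G\leq\eps$ and $\ker G=(\ker A)^\perp$, and let $B:=A-G$. Then
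$$\ker B=\{0\},\qquad\1(B<0)=\1(A\leq0),\qquad\eta(B)\geq\eta(A).$$
The compressions $B_n:=F_nBF_n$ are uniformly bounded from below and converge to $B$ on a core. By~\cite[Thms.~VIII.20, VIII.24 and VIII.25]{ReeSim1}, $f(B_n)\to f(B)$ strongly whenever $f$ is bounded and continuous, or is the characteristic function of an interval whose endpoints are not eigenvalues of $B$. Consequently
$$Q_n:=\1(B_n<0)-F_n\Pi^-\to Q_V\quad\text{strongly}.$$
Also $\liminf_n\eta(B_n)\geq\eta(B)$, as one sees by taking $f(x)=\min\{x_\pm,m\}$, using Fatou's lemma, and letting $m\to\infty$.

Again $-F_n\Pi^-\leq Q_n\leq F_n\Pi^+$, so $Q_n\in\cK$. A computation in the range of $F_n$ gives
$$\tr BQ_n=-\tr(B_n)_--\tr B_n\Pi^-=-\eta(B_n).$$
Thus $E_V(Q_n)=\tr(B+G)Q_n\leq\eps-\eta(B_n)$, and $E(Q_n)$ is bounded by~\eqref{eq:coercive}. Step~1 now shows that $Q_V\in\cK$ and $E_V(Q_V)\leq\eps-\eta(A)$. In particular $\eta(A)$ is finite. Letting $\eps\to0$ and recalling~\eqref{eq:legendre}, we obtain~\eqref{eq:V}.\qed

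\end{document}
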